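\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\alg}{\mathrm{ALG}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\hI}{\hat I}
\newcommand{\sub}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\title{Dynamic Acknowledgement with Predictions:\\ Linear Error and Optimal Robustness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the dynamic acknowledgement problem, requests arrive online, one acknowledgement serves all pending requests, and the cost is the number of acknowledgements plus the total delay. The best competitive ratio $c^*$ is $2$ for deterministic algorithms and $e/(e-1)$ for randomized ones. Im, Moseley, Xu and Zhang defined an error $\eta$ for predicted arrivals and gave the guarantee $\min\{(1+\eps)\opt+O(\eta/\eps^2),\,(c^*+\eps)\opt\}$.

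We remove $\eps$ from this guarantee. For the same predictions and the same error measure, we give deterministic and randomized algorithms of cost at most $\min\{\opt+O(\eta),\,c^*\opt\}+O(1)$, with absolute constants. They are exactly optimal when the prediction is correct. The linear dependence on $\eta$ is tight. The additive constant can be shifted to either side of the minimum, and we prove that it cannot be removed from both.
\end{abstract}

\section{Introduction}

A receiver that confirms every packet at once wastes messages, and one that confirms rarely keeps the sender waiting. The dynamic acknowledgement problem (DTAP) of Dooly, Goldman and Scott~\cite{DGS} isolates this tension. At each time $t$, some number $p_t$ of requests arrive. An acknowledgement (ack) costs $1$ and serves everything pending, and a pending request costs $1/d$ per unit of time. An online algorithm knows nothing about future arrivals, including whether there will be any. The optimal competitive ratio is $c^*=2$ for deterministic algorithms~\cite{DGS} and $c^*=e/(e-1)$ for randomized algorithms against an oblivious adversary~\cite{KKR,Seiden}.

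Im, Moseley, Xu and Zhang~\cite{IMXZ} supplied the algorithm with a predicted instance $(\hat p_t)_t$ and introduced a measure $\eta$ of its error (Definition~\ref{def:eta}). Their main theorem states that for every $\eps>0$ one can achieve cost
\begin{equation}\label{eq:old}
\min\{(1+\eps)\opt+O(1/\eps^2)\,\eta,\ (c^*+\eps)\opt\}.
\end{equation}
The first term is called the \emph{consistency} bound and the second the \emph{robustness} bound. Without robustness, they obtain $(1+\eps)\opt+O(1/\eps)\,\eta$.

\paragraph{Consistency and Robustness Without Loss.}
Even if $\eps$ is chosen in hindsight, \eqref{eq:old} exceeds the optimum by about $\eta^{1/3}\opt^{2/3}$ when $\eta\le\opt$. The non-robust bound exceeds it by about $\sqrt{\eta\cdot\opt}$. So a fixed amount of error is charged more and more as the instance grows. One would like instead
\begin{equation}\label{eq:new}
\min\{\opt+O(\eta),\ c^*\opt\}+O(1).
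\end{equation}
This paper proves \eqref{eq:new} for both deterministic and randomized algorithms.

\subsection{Challenges in Removing the Loss}

There are three obstacles. First, a lower bound in~\cite{IMXZ} shows that the factor $1/\eps$ is necessary: the adversary releases an unpredicted request just after the algorithm acks, which costs a whole ack and creates little error. We observe that this attack is cheap only after the \emph{last} predicted request. At any earlier time, the new request can either wait for a predicted one at small cost, or its inability to wait shows up in $\eta$. The lower bound therefore concerns only an additive constant.

Second, the predicted instance may have many nearly optimal solutions, and a tiny error may change which of them is good. Im et al.\ eliminate such near-ties in advance by inserting acks, at the cost of a factor $1+\eps$. We have to resolve them online.

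Third, to keep the ratio exactly $c^*$, the algorithm can risk only a constant amount in total on a prediction that keeps failing. Yet it must return to the prediction quickly once the errors stop. A deterministic algorithm cannot do this by following the prediction with small probability.

\subsection{Our Contributions}

For $\delta\in(0,1]$ let $\varphi_\delta(\eta)=\delta+\min\{1,\eta/\delta\}$. Let $\varphi_0(\eta)$ be $1$ if $\eta>0$ and $0$ otherwise. Note that $\varphi_\delta\le2$.

\begin{theorem}\label{thm:main}
Each of the following bounds is achieved by a deterministic algorithm with $c^*=2$, and in expectation by a randomized algorithm with $c^*=e/(e-1)$. All hidden constants are absolute.
\begin{enumerate}
\item[(a)] For any $\delta\in[0,1]$: \quad $\min\{\opt+O(\eta)+O(\varphi_\delta(\eta)),\ c^*\opt+O(1)\}$.
\item[(b)] For any $\gamma\in(0,1]$: \quad $\min\{\opt+O(\eta)+O(\log(2/\gamma)),\ c^*\opt+\gamma\}$.
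\end{enumerate}
For the randomized algorithms, the term $O(\eta)$ can be taken to be $10\eta$.
\end{theorem}

Either part gives \eqref{eq:new}. Part (a) with $\delta=0$ is exactly optimal on correct predictions. With $\delta=\Theta(\eps)$ its first term is at most $\opt+\eps+O(\eta/\eps)$, which improves the consistency bound of \eqref{eq:old} on every instance. Part (b) with $\gamma=\eps$ does the same for the robustness bound. We complement the theorem as follows.

\begin{enumerate}
\item The coefficient of $\eta$ must be at least $2$, even with randomization and any additive constant. The jump of $\varphi_\delta$ at $\eta=\Theta(\delta)$ is also necessary (Theorem~\ref{thm:lb-cons}).
\item Some additive term is unavoidable. As $\eps\to0$, a $(1+\eps)$-consistent algorithm has strict competitive ratio at least $2-o(1)$, and at least $1+\sqrt2-o(1)$ if it is deterministic (Theorem~\ref{thm:lb-rob}). Hence \eqref{eq:old} itself has to be read with an additive term. Such a term does appear in the partition lemma used in its proof~\cite[Section~4]{IMXZ}.
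\end{enumerate}

The core of the paper is a deterministic algorithm of cost at most $\opt+9\eta+2$ (Section~\ref{sec:cons}). Like~\cite{IMXZ}, we work between consecutive acks of a predicted solution. We give each possible extra ack a \emph{price}, its net cost on the predicted instance, and buy an ack when the unpredicted requests justify it. The analysis certifies each purchase by the error on a nearby interval, and no point lies in more than two of these intervals. Section~\ref{sec:rob} then adds robustness.

\subsection{Other Related Work}

Bamas, Maggiori and Svensson~\cite{BMS} take a predicted solution as advice and trade consistency against robustness. Lu et al.~\cite{LRLT} study advice of this kind for aggregation on a line.

The closest recent work is by Harada, Kawase and Sumita~\cite{HKS}. Given $k$ online experts for DTAP, their randomized algorithm always pays at most $(2+\eps)\opt$. Its expected regret against the best expert is $O(\sqrt{\opt\log(k+1)}+\log(1/\eps))$. Earlier, Blum and Burch~\cite{BB} combined algorithms for metrical task systems. Daniely and Mansour~\cite{DM}, building on Kapralov and Panigrahy~\cite{KP}, did so while keeping the exact ratio of a base algorithm. These methods can robustify the non-robust algorithm of~\cite{IMXZ}. However, they inherit its $\sqrt{\eta\cdot\opt}$ term, add a loss that grows with the instance, and need randomness. Section~\ref{sec:intuition} says which ideas our robustness schemes share with them.

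\section{Preliminaries \& Prediction Error}

\subsection{Notations}

An instance $J$ gives a weight $J_t>0$ to finitely many \emph{arrival times} $t>0$, and weight $0$ to all other times. The weight is the delay cost per unit of time. Thus the actual instance is $I_t=p_t/d$ and the prediction is $\hI_t=\hat p_t/d$. We write $J\sub L$ for the restriction of $J$ to an interval $L$, and $\opt=\opt(I)$. The name of an algorithm also denotes its cost on $I$.

We let time be continuous. This covers the discrete model: if arrivals occur at integer times, an ack planned for time $t$ can be sent at $\lfloor t\rfloor$ instead. Conversely, an instance with rational times and weights becomes discrete after rescaling time and taking $d$ large. Our analysis counts acks that serve nothing, although an implementation would skip them. We may therefore assume that $I$ is non-empty, so $\opt\ge1$. A \emph{batch} of an algorithm is an interval $(s,t]$ between consecutive acks, the first batch starting at $0$.

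For $s<t$ define
\[
P_J(s,t)=\sum_{s<u\le t}J_u,\qquad D_J(s,t)=\sum_{s<u\le t}J_u\,(t-u).
\]
Suppose the requests in $(s,t]$ are served by paid acks at $s<b_1<\dots<b_k<t$ and a \emph{free} ack at $t$. With $b_0=s$, the cost is
\begin{equation}\label{eq:cuts}
D_J(s,t)+\sum_{i=1}^k\Big(1-P_J(b_{i-1},b_i)\,(t-b_i)\Big).
\end{equation}
Let $c_J(s,t)$ be the minimum of \eqref{eq:cuts} over all choices with $k\ge0$. It is attained with every $b_i$ an arrival time of $J$. All these quantities are $0$ if $t\le s$. We omit the subscript when $J=I$ and write $\hat P,\hat D,\hat c$ when $J=\hI$. Finally, let
\[
W(t)=c(0,t),\qquad g_J(L)=\max\{\opt(J\sub L)-1,\,0\}.
\]

\subsection{Basic Properties}

\begin{proposition}\label{prop:basic}
Let $s\le t\le u$ and $L=(s,t]$.
\begin{enumerate}
\item[(i)] $\min\{1,D_J(s,t)\}\le c_J(s,t)\le D_J(s,t)$.
\item[(ii)] $c_J(s,t)+c_J(t,u)\le c_J(s,u)\le c_J(s,t)+1+c_J(t,u)$.
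\item[(iii)] $c_J(s,t)$ is nondecreasing in $J$, and continuous and nondecreasing in $t$. For large $t$ it equals $\opt(J\sub{(s,\infty)})$.
\item[(iv)] $g_J(L)\le c_J(s,t)\le\opt(J\sub L)$. The first inequality is tight if $t$ is an arrival time of $J$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (i), a solution either pays for an ack or pays all of $D_J(s,t)$. For the lower bound in (ii), split the cost of a solution at time $t$. For the upper bound, join two solutions by a paid ack at $t$. For (iii), $c_J(s,t)$ is the minimum, over sets $X$ of arrival times, of $|X|$ plus the delay that the requests after $s$ accrue by time $t$ under $X$. Each of these finitely many functions is continuous and monotone, and it is unbounded in $t$ unless $X$ is feasible. For (iv), paying for the free ack gives a feasible solution of $J\sub L$. Conversely, an optimal solution of $J\sub L$ sends its last ack at the last arrival time.
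\end{proof}

\subsection{Error Measure}

Let $I^+=\max\{I,\hI\}$ and $I^-=\min\{I,\hI\}$, taken pointwise.

\begin{definition}[\cite{IMXZ}]\label{def:eta}
The error is
\[
\eta=\max_{\mathcal P}\sum_{L\in\mathcal P}\big(\opt(I^+\sub L)-\opt(I^-\sub L)\big),
\]
where $\mathcal P$ ranges over the partitions of time into intervals that each contain an arrival of $I^-$.
\end{definition}

If $I^-$ is empty we use the partition with a single interval, so $\eta=\opt(I^+)$. The single interval always gives $|\opt(I)-\opt(\hI)|\le\eta$.

It is convenient to get rid of the restriction on $\mathcal P$. For any interval $L$ define the \emph{local error}
\[
\tau(L)=g_{I^+}(L)-g_{I^-}(L)\ge0 .
\]
If $L$ contains an arrival of $I^-$, this is the auxiliary error of~\cite{IMXZ}. We abbreviate $\tau((s,t])$ to $\tau(s,t]$.

\begin{lemma}\label{lem:disjoint}
For any finite family $\mathcal F$ of disjoint intervals, $\sum_{L\in\mathcal F}\tau(L)\le\eta$.
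\end{lemma}

\begin{proof}
For adjacent intervals $L=(s,t]$ and $L'=(t,u]$ we have $g_J(L\cup L')\ge g_J(L)+g_J(L')$. This is an equality if one of them has no arrival. Otherwise let $a$ be the last arrival in $L'$. Then $g_J(L\cup L')=c_J(s,a)\ge c_J(s,t)+c_J(t,a)\ge g_J(L)+g_J(L')$ by Proposition~\ref{prop:basic}.

Since $\tau\ge0$, we may extend $\mathcal F$ to a partition. If a part has no arrival of $I^-$, merge it with a neighbor. This preserves the sum of the $g_{I^-}$ and does not decrease the sum of the $g_{I^+}$. We end with a partition allowed in Definition~\ref{def:eta}.
\end{proof}

If $t$ is an arrival time of $I^+$, then $c(s,t)$, $\hat c(s,t)$ and $c_{I^+}(s,t)$ all lie between $g_{I^-}((s,t])$ and $g_{I^+}((s,t])$. So for such $t$,
\begin{equation}\label{eq:local}
c_{I^+}(s,t)-\hat c(s,t)\le\tau(s,t]\qquad\text{and}\qquad|c(s,t)-\hat c(s,t)|\le\tau(s,t].
\end{equation}

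\section{Consistency Bound}\label{sec:cons}

This section gives an algorithm whose excess cost is linear in $\eta$, and then shows that this is tight. Robustness is deferred to Section~\ref{sec:rob}.

\subsection{Stability and Safe Batches}

Let $m_J(s,t)=\max_{s<b\le t}P_J(s,b)(t-b)$. This is the most delay that one extra ack can save in $(s,t]$. It is continuous and nondecreasing in $t$, and at most $D_J(s,t)$.

Following~\cite{IMXZ}, we call $(s,t]$ \emph{stable} for $J$ if $m_J(s,t)\le1$. By \eqref{eq:cuts}, this holds exactly when $c_J(s,t)=D_J(s,t)$. Subintervals of a stable interval are stable, and so are the batches of an optimal solution. When no instance is named, stability refers to $I$.

The \emph{safe rule} acks when $m(s,t)$ reaches $1$, where $s$ is the previous ack. It is the algorithm of Karlin, Kenyon and Randall~\cite{KKR} with threshold $1$. A batch with $m(s,t)=1$ is called \emph{safe}. It satisfies
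\begin{equation}\label{eq:safe}
c(s,t)=D(s,t)\ge1.
\end{equation}

\subsection{Stable Prediction Case}

A \emph{block} is an interval $(x',x]$ that is stable for $\hI$ and ends at a predicted arrival. Its predicted optimum is $1+\hat D(x',x)$. Unlike~\cite{IMXZ}, we require no margin in the stability.

Let $E=I^+-\hI$ be the instance of unpredicted requests, which is revealed online. If the last ack was at $s\in[x',x)$, define the \emph{price} of the next ack by
\[
\pi_s(t)=1-\hat P(s,t)(x-t)\quad\text{for }s<t<x,\qquad\pi_s(x)=0.
\]
By stability, all prices lie in $[0,1]$. Algorithm~\ref{alg:price} uses the threshold $\theta=2/5$.

\begin{algorithm}[ht]
\caption{Price-Based Algorithm on a block $(x',x]$}\label{alg:price}
\begin{algorithmic}[1]
\STATE $s\leftarrow x'$.
\WHILE{$s<x$}
\STATE Wait for the first $t>s$ at which a condition below holds. The first condition that holds gives the type of the batch $(s,t]$.
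\STATE \quad\emph{Final:} $t=x$.
\STATE \quad\emph{Cheap:} $t$ is an arrival time of $I^+$, and both of the following hold:
\STATE \qquad(C1) $D_E(s,t)+\pi_s(t)\le\theta$;
\STATE \qquad(C2) $\pi_s(t)\le\pi_s(y)+P_E(s,t)(y-t)$ for all $y\in(t,x]$.
\STATE \quad\emph{Full:} $D_E(s,t)=\theta$.
\STATE Ack at $t$ and set $s\leftarrow t$.
\ENDWHILE
\end{algorithmic}
\end{algorithm}

The price is nondecreasing between consecutive predicted arrivals. So if (C2) fails, it fails for some predicted arrival time $y$. Also, every batch contains an arrival of $I^+$.

\begin{theorem}\label{thm:block}
All batches of Algorithm~\ref{alg:price} are stable. There is a family $\mathcal F$ of disjoint subintervals of the block such that the cost of the algorithm is at most $1+\hat D(x',x)+8\sum_{L\in\mathcal F}\tau(L)$.
\end{theorem}

The proof uses a \emph{virtual deadline} $t^*$ for each batch $(s,t]$. If the batch is cheap and $\pi_s(t)>0$, let $t^*=t+\pi_s(t)/P_E(s,t)$. Taking $y=x$ in (C2) shows that this is well defined and that $t^*\le x$. In all other cases let $t^*=t$. Write $E'=E\sub{(s,t]}$. Then $D_{E'}(s,t^*)$ equals $D_E(s,t)+\pi_s(t)$ for a cheap or final batch, and it equals $\theta$ for a full batch. In every case it is at most $\theta$.

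\begin{lemma}\label{lem:cert}
Every batch $(s,t]$ is stable. For every arrival time $y\in[t,x]$ of $I^+$,
\[
\tau(s,y]\ge D_{E'}\big(s,\min\{y,t^*\}\big).
\]
\end{lemma}

We first derive the theorem and then prove the lemma.

\begin{proof}[Proof of Theorem~\ref{thm:block}]
Let the acks be $s_1<\dots<s_n=x$, and let $s_0=x'$. Put $\pi_j=\pi_{s_{j-1}}(s_j)$ and $r_j=D_E(s_{j-1},s_j)+\pi_j$. The cost on $I$ is at most the cost on $I^+=\hI+E$. By \eqref{eq:cuts} applied to $\hI$, the latter is $1+\hat D(x',x)+\sum_jr_j$.

For $j<n$ let $y_j$ be the last arrival of $I^+$ in batch $j+1$, and let $y_n=x$. Put $L_j=(s_{j-1},y_j]$. Then $L_i$ and $L_j$ are disjoint whenever $|i-j|\ge2$. We bound each $r_j$ using Lemma~\ref{lem:cert}.
\begin{itemize}
\item If batch $j$ is final, then $r_j\le\tau(L_j)$.
\item If batch $j$ is full, then $\tau(L_j)\ge\theta$. So $r_j\le1+\theta\le\frac72\tau(L_j)$.
\item If batch $j$ is cheap and batch $j+1$ is full, then $r_j\le\theta\le\tau(L_{j+1})$.
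\item If batch $j$ is cheap and batch $j+1$ is not full, then $y_j=s_{j+1}$. Let $\xi=(x-s_{j+1})/(x-s_j)$. If batch $j+1$ is final then $\xi=0$. If it is cheap, stability of the block gives
\[
1\ge\hat P(s_{j-1},s_{j+1})(x-s_{j+1})=(1-\pi_j)\xi+(1-\pi_{j+1}),
\]
so $\xi\le\theta/(1-\theta)=2/3$. Either way $y_j-s_j\ge(x-s_j)/3\ge(t^*-s_j)/3$, where $t^*$ is the virtual deadline of batch $j$. Hence $\tau(L_j)\ge D_E(s_{j-1},s_j)+\pi_j/3$, and $r_j\le3\tau(L_j)$.
\end{itemize}
Thus $\sum_jr_j\le\sum_j\alpha_j\tau(L_j)$, where $\alpha_j=9/2$ for a full batch that follows a cheap one and $0\le\alpha_j\le7/2$ otherwise. In particular $\alpha_j+\alpha_{j+1}\le8$.

Draw $u$ uniformly from $[0,8]$. Select each odd $j$ with $\alpha_j>u$ and each even $j$ with $\alpha_j>8-u$. No two consecutive indices are selected, and $j$ is selected with probability $\alpha_j/8$. So for some $u$, the selected intervals form a disjoint family with total local error at least $\frac18\sum_jr_j$.
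\end{proof}

Lemma~\ref{lem:cert} rests on the following claim. It says that up to the virtual deadline, no ack saves more unpredicted delay than its price.

\begin{claim}\label{claim:price}
For every batch $(s,t]$ and every arrival time $b\in(s,x]$ of $I^+$, we have $\pi_s(b)\ge P_{E'}(s,b)(t^*-b)$.
\end{claim}

\begin{proof}
We use backward induction on $b$. If $b\ge t^*$, the claim holds because prices are nonnegative. If $t\le b<t^*$, the batch is cheap, and (C2) gives $\pi_s(b)\ge\pi_s(t)-P_E(s,t)(b-t)=P_{E'}(s,b)(t^*-b)$.

Now let $b<t$. The algorithm did not ack at $b$, so (C1) or (C2) failed there. If (C1) failed, then
\[
\pi_s(b)>\theta-D_{E'}(s,b)\ge D_{E'}(s,t^*)-D_{E'}(s,b)\ge P_{E'}(s,b)(t^*-b).
\]
If (C2) failed, then $\pi_s(b)>\pi_s(y)+P_{E'}(s,b)(y-b)$ for some predicted arrival $y\in(b,x]$. By induction, $\pi_s(y)\ge P_{E'}(s,y)\max\{t^*-y,0\}\ge P_{E'}(s,b)(t^*-y)$. Combining the two inequalities proves the claim.
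\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cert}]
For an arrival $b\in(s,t)$ of $I^+$, Claim~\ref{claim:price} gives
\[
P_{I^+}(s,b)(t-b)\le\hat P(s,b)(x-b)+\pi_s(b)=1.
\]
So the batch is stable for $I^+$, and hence for $I$.

Let $b_1<\dots<b_k<y$ be arrival times of $I^+$ that attain $c_{I^+}(s,y)$. By \eqref{eq:cuts}, these acks and the delay of the predicted requests together cost at least $\hat D(s,y)+\sum_i\pi_s(b_i)$. Let $z=\min\{y,t^*\}$. The delay that $E'$ accrues up to time $z$ is
\[
D_{E'}(s,z)-\sum_{b_i<z}P_{E'}(b_{i-1},b_i)(z-b_i)\ \ge\ D_{E'}(s,z)-\sum_i\pi_s(b_i),
\]
by Claim~\ref{claim:price}. Adding the two bounds gives $c_{I^+}(s,y)\ge\hat D(s,y)+D_{E'}(s,z)$. Since $\hat c\le\hat D$, the lemma follows from \eqref{eq:local}.
\end{proof}

\subsection{General Algorithm}

\begin{theorem}\label{thm:smooth}
For every $\delta\in[0,1]$ there is a deterministic algorithm $S_\delta$ whose batches are all stable and whose cost is at most $\opt+9\eta+3\varphi_\delta(\eta)$. Moreover, $S_0\le\opt+9\eta+2\varphi_0(\eta)$.
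\end{theorem}

\begin{proof}
By \eqref{eq:safe} and Proposition~\ref{prop:basic}(ii), the safe rule pays at most twice the optimum of the requests it serves. If $\hI$ is empty, then $\eta=\opt$ and the safe rule suffices. Otherwise let $x_1<\dots<x_k$ be an optimal solution for $\hI$, and let $x_0=0$. Each $(x_{i-1},x_i]$ is a block.

\emph{The case $\delta=0$.} Algorithm $S_0$ runs Algorithm~\ref{alg:price} on each block and the safe rule on $L=(x_k,\infty)$. If a request arrives at some $y\in L$, the safe rule pays at most $2\opt(I\sub L)=2+2\tau(L)$. In that case $\eta\ge\tau([x_k,y])>0$, because $I^+$ has at least two arrival times in $[x_k,y]$ and $I^-$ has at most one. By Theorem~\ref{thm:block} and Lemma~\ref{lem:disjoint},
\[
S_0\le\opt(\hI)+8\eta+2\varphi_0(\eta)\le\opt+9\eta+2\varphi_0(\eta).
\]

\emph{The case $\delta>0$.} We apply the stabilize-and-wait idea of~\cite{IMXZ}, but only once, at the end. Write $x=x_k$. Let $v$ be the last predicted arrival in $(x_{k-1},x)$ with $\hat P(x_{k-1},v)(x-v)>1-\delta$, and split the last block at $v$. If there is no such arrival, let $v=x_{k-1}$. Then $m_{\hI}(v,x)\le1-\delta$, and the split adds at most $\delta$ to the predicted cost. Let $S'$ be $S_0$ run with the new blocks, so that $S'\le\opt+9\eta+\delta+2$.

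Algorithm $S_\delta$ copies $S'$ up to time $v$. It next acks at the first time $t$ with $D(v,t)=\hat D(v,x)+\delta$ or $m(v,t)=1$, if there is such a time. After $t$ it copies $S'$ again. The batch $(v,t]$ is stable, and every other batch lies inside a batch of $S'$.

If $t$ does not exist or no request arrives after $t$, the cost after $v$ is at most $1+\hat D(v,x)+\delta$. Then $S_\delta\le\opt+9\eta+2\delta$.

Otherwise $S_\delta\le S'+1$, because $S'$ pays at least $c(v,t)=D(v,t)$ during $(v,t]$. It remains to show that $\eta\ge\delta$ in this case. Let $y$ be the last arrival of $I^+$, so $y>t$ and $y\ge x$. Consider a solution attaining $c_{I^+}(v,y)$.
\begin{itemize}
\item If it has no paid ack, then $(v,y]$ is stable, so $m(v,t)<1$. Its cost is then at least $D(v,t)=\hat D(v,x)+\delta$.
\item If it has a paid ack, note that each ack saves at most $1-\delta$ of the predicted delay up to time $x$. Its cost is again at least $\hat D(v,x)+\delta$.
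\end{itemize}
Since $g_{I^-}((v,y])\le\hat D(v,x)$, we get $\eta\ge\tau(v,y]\ge\delta$.
\end{proof}

\subsection{Optimality of Consistency}

Part (ii) below uses the hard instance of~\cite{IMXZ}, now against randomized algorithms.

\begin{theorem}\label{thm:lb-cons}
The following hold for every randomized algorithm.
\begin{enumerate}
\item[(i)] If $\Ex[\alg]\le\opt+\beta\eta+K$ on all inputs, for constants $\beta,K\ge0$, then $\beta\ge2$.
\item[(ii)] Let $\delta\in(0,1/8]$ be rational. If $\Ex[\alg]\le(1+\delta)\opt$ whenever $\eta=0$, then some input has $\eta=2\delta$ and $\Ex[\alg]\ge\opt+1/4$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Fix $k\ge2$ and let $\sigma=1/(8k)$. A \emph{gadget} has arrivals at times $1,\dots,2k+1$. The first has predicted weight $3/4+\sigma$, and the others $3/4$. To \emph{perturb} the gadget, add $\sigma$ at each even time and subtract $\sigma$ at each odd time except the first. The prediction consists of $N$ gadgets, with a gap of length $3$ between consecutive ones. The actual instance perturbs each gadget independently with probability $p=1/(2k)$.

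All weights exceed $1/2$, so in an optimal solution of any subinstance no request waits two time units. Such a solution is a matching of consecutive arrivals, and a matched pair saves $1$ minus its first weight. On each part of a partition, apply the optimal matching for $I^-$ to $I^+$. This costs at most $\sigma$ more for each pair in a perturbed gadget. A gadget holds at most $k$ disjoint pairs, so $\Ex[\eta]\le Npk\sigma$.

The optimum is the sum of the optima of the gadgets. We may assume that the algorithm acks at the last arrival of each gadget, since this ack serves only that gadget and leaving a request pending across a gap costs more than $1$. Whether it acks during $[1,2)$ of a gadget is independent of whether that gadget is perturbed.

Suppose it does not ack then, and the gadget is unperturbed. The optimum is $2k+1-k/4$, and it stays the same if the first weight is lowered to $3/4$. So the algorithm exceeds the optimum by at least $\sigma$.

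Suppose it does ack, and the gadget is perturbed. On the remaining $2k$ arrivals the perfect matching saves $k(1/4-\sigma)$. Any other matching saves at most $(k-1)(1/4+\sigma)$, which is less. The offline matching $\{1,2\},\{3,4\},\dots$ saves $k/4+(k-2)\sigma$. So the excess is at least $(2k-2)\sigma$.

Hence $\Ex[\alg-\opt]\ge N\sigma\min\{1-p,\,p(2k-2)\}=Np(2k-2)\sigma$. Letting $N\to\infty$ gives $\beta\ge2-2/k$, and $k$ is arbitrary.

(ii) Predict a single request of weight $1$. If the prediction is correct, this request waits at most $\delta$ in expectation. For $y\in(0,1]$, let $I_y$ have a second request $y$ time units later. Then $\opt(I_y)=1+y$ and $\eta=y$. By Markov's inequality, the algorithm acks before the second request with probability at least $1-\delta/y$. So on $I_y$,
\begin{equation}\label{eq:markov}
\Ex[\alg]\ge2-\delta/y.
\end{equation}
Now take $y=2\delta$.
\end{proof}

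\section{Robustness Bound}\label{sec:rob}

Let $S$ be a deterministic online algorithm, which we simulate, and let $R=S-\opt$. This section proves the following two lemmas.

\begin{lemma}\label{lem:det}
Suppose all batches of $S$ are stable, and let $C\in(0,1]\cup\{2\}$. There is a deterministic algorithm of cost at most $\min\{\opt+O(R+\eta+\log(2/C)),\ 2\opt+C\}$.
\end{lemma}

\begin{lemma}\label{lem:rand}
Let $c^*=e/(e-1)$, $\eps\in(0,1/5]$ and $\gamma\in(0,1]$. Each of the following is achieved in expectation by a randomized algorithm:
\begin{enumerate}
\item[(a)] $\min\{\opt+(1+\eps)R,\ c^*\opt+O(1/\eps)\}$;
\item[(b)] $\min\{\opt+(1+\eps)R+O(\frac1\eps\log\frac2{\eps\gamma}),\ c^*\opt+\gamma\}$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For (a), take $S=S_\delta$ and apply Lemma~\ref{lem:det} with $C=2$, or Lemma~\ref{lem:rand}(a) with $\eps=1/9$. For (b), take $S=S_0$ and apply Lemma~\ref{lem:det} with $C=\gamma$, or Lemma~\ref{lem:rand}(b) with $\eps=1/9$. In each case Theorem~\ref{thm:smooth} bounds $R$.
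\end{proof}

\subsection{Intuition}\label{sec:intuition}

The deterministic algorithm tracks its \emph{balance}, the amount it may still spend under the robustness bound. It follows $S$ while the balance is large. When the balance is small, the safe rule preserves it but may never increase it. So the algorithm stakes a fraction of the balance on acking slightly earlier or later. Harada et al.~\cite{HKS} also rebuild a budget multiplicatively, by tossing a coin between two thresholds. We decide by a test on the prediction, and prove that the bet wins unless the local error is at least a constant.

The randomized algorithm follows $S$ with a probability that decays exponentially in its deficit, in the spirit of~\cite{BB,KP,DM}. As in~\cite{HKS}, a random threshold keeps switches rare. We measure the deficit against a multiple of $W$ slightly below $c^*W$. It can then be positive only while $W(t)=O(R)$, which is why the loss does not grow with $\opt$.

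\subsection{The Deterministic Algorithm}

The balance at time $0$ is $Z=C$. After an ack at time $t$, it is $C+2W(t)$ minus the cost paid so far. Since $W\le\opt$, a nonnegative final balance gives $\alg\le2\opt+C$. Define the \emph{loss} of a batch $(s,t]$ as
\[
\ell(s,t)=1+D(s,t)-\big(W(t)-W(s)\big).
\]
By Proposition~\ref{prop:basic}(ii), a stable batch has $0\le\ell\le1$. Its \emph{gain}, the change in balance, is
\begin{equation}\label{eq:gain}
2\big(W(t)-W(s)\big)-1-D(s,t)=1+D(s,t)-2\ell(s,t)\ \ge\ D(s,t)-1 .
\end{equation}
In particular, safe batches have nonnegative gain.

Algorithm~\ref{alg:round} describes one bet, which we call a \emph{round}. All its batches are stable. Without new arrivals, $m(s,\cdot)$ grows at rate at most $P(s,t_0)$, so
\begin{equation}\label{eq:window}
P(s,t_0)(t_1-t_0)\ge q.
\end{equation}

\begin{algorithm}[ht]
\caption{One round, starting at time $s$ with nothing pending and balance $Z>0$}\label{alg:round}
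\begin{algorithmic}[1]
\STATE $q\leftarrow\min\{Z/2,\,1/12\}$. Wait for the first time $t_0$ with $m(s,t_0)=1-q$.
\STATE Let $t_1$ be the time at which $m(s,\cdot)$ would reach $1$ if nothing arrived after $t_0$.
\STATE Let $y$ be the first predicted arrival with $\hat D(t_0,y)\ge11/12$, or $\infty$ if there is none.
\IF{$y<\infty$ and $\hat D(t_1,y)\ge1/4$}
\STATE \emph{Early:} ack at $t_0$, and use the safe rule afterwards.
\ELSE
\STATE \emph{Late:} use the safe rule. If $y<\infty$, also ack at $y$ provided that the total gain of the round would then be at least $q$.
\ENDIF
\STATE The round is \emph{completed} by its first ack at or after $y$, if there is one.
\end{algorithmic}
\end{algorithm}

Call a round \emph{accurate} if $\tau(L)<1/12$ for every interval $L\subseteq(t_0,y]$.

\begin{lemma}\label{lem:round}
A round has at most $4+\tau(t_0,y]$ batches, and after each of its acks its total gain is at least $-q$. A completed accurate round gains at least $q$.
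\end{lemma}

\begin{proof}
An early ack gains at least $-q$ by \eqref{eq:gain}. Safe batches lose no balance, and the optional ack at $y$ leaves a positive total gain. So the total gain is always at least $-q$.

Apart from the first batch and the one that completes the round, all batches are safe and lie in $(t_0,y)$. If $y<\infty$, their number is at most $c(t_0,y)\le\hat c(t_0,y)+\tau(t_0,y]$ by \eqref{eq:safe} and \eqref{eq:local}. Here $\hat c(t_0,y)<2$, as one sees by acking at the last predicted arrival before $y$. If $y=\infty$, put $L=(t_0,\infty)$. Their number is then at most $\opt(I\sub L)\le1+g_{\hI}(L)+\tau(L)<2+\tau(L)$. This proves the bound on the number of batches.

Now let the round be completed and accurate, so that $y<\infty$.

\emph{Early case.} Here $t_1<y$. Proposition~\ref{prop:basic}(i) and \eqref{eq:local} give $c(t_1,y)\ge1/6\ge2q$. Let $(t_0,t_2]$ be the second batch and let $u=\max\{t_2,y\}$. Put $D_1=D(s,t_0)\ge1-q$ and $D_2=D(t_0,t_2)\ge1$.

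No request arrives at a time $a\in(t_2,y)$. Otherwise $g_I((t_0,a])\ge D_2\ge1$, while $g_{\hI}((t_0,a])<11/12$ by the choice of $y$, contradicting accuracy. So if $t_2<y$, the round has just one more batch $(t_2,t_3]$. It is safe and its requests arrive at or after $y$. By Proposition~\ref{prop:basic}(ii) and continuity of $W$, we have $W(t_3)-W(y)\ge D(t_2,t_3)$, so $2(W(t_3)-W(y))$ covers its cost. Whether or not $t_2<y$, the round therefore gains at least
\[
G:=2c(s,u)-2-D_1-D_2 .
\]
We have $c(t_0,u)\ge D_2$ and $c(s,u)\ge D_1+D_2$. Take a solution attaining $c(s,u)$, and let $b\le u$ be its first ack, paid or free.
\begin{itemize}
\item If $b\le t_0$, it pays at least $D_1+q$ up to time $t_0$, because each ack saves at most $m(s,t_0)=1-q$ of that delay. So $c(s,u)\ge D_1+q+D_2$.
\item If $b\ge t_1$, the requests of $(s,t_0]$ pay at least $D_1+q$ by \eqref{eq:window}. Again $c(s,u)\ge D_1+q+D_2$.
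\item If $t_0<b<t_1$, then $c(s,u)\ge D_1+1+c(t_1,u)\ge2+q$.
\end{itemize}
In the first two cases $G\ge D_1+D_2+2q-2\ge q$. In the third, $G\ge c(s,u)-2\ge q$.

\emph{Late case.} Proposition~\ref{prop:basic}(i) and \eqref{eq:local} give $c(t_0,y)\ge5/6$ and $c(t_1,y)\le1/3$. We are done if the optional ack is sent, so suppose it is not. Then all batches are safe. Let $(s,t]$ be the first, so $t_0<t\le t_1$. If $D(s,t)\ge1+q$ we are done by \eqref{eq:gain}. Assume for contradiction that $D(s,t)<1+q$.

If $t<t_1$, then $P(s,b)(t-b)=1$ for some $b>t_0$. This gives $D(s,t)\ge D(s,t_0)+1\ge2-q$, which is too large. So $t=t_1$. If $y\le t_1$, then $D(s,t)\ge D(s,t_0)+D(t_0,y)\ge1-q+5/6$, which is also too large. So $t_1<y$.

By Proposition~\ref{prop:basic}(i), $D(t_1,y)\le1/3$, so the safe rule sends no ack in $(t_1,y]$. Moreover $c(s,y)\ge c(s,t_0)+c(t_0,y)\ge1-q+5/6$. An ack at $y$ would thus give a total gain of at least
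\[
2\Big(1-q+\frac56\Big)-2-(1+q)-\frac13=\frac13-3q\ge q.
\]
So the optional ack is sent, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:det}]
The algorithm alternates between two modes, beginning with recovery.
\begin{itemize}
\item \emph{Recovery.} Play rounds one after another as long as $Z<2$ at the start of the round. Then go to trust.
\item \emph{Trust.} Whenever $S$ acks, ack too if the balance afterwards would be at least $1$. Otherwise \emph{veto}: finish the current batch by the safe rule and go to recovery.
\end{itemize}
In trust mode the current batch lies inside a batch of $S$, so it is stable. A vetoed batch therefore ends as a safe batch. Hence all batches are stable, and every request is eventually served. A round loses at most half the balance, so the balance stays positive. This proves $\alg\le2\opt+C$.

Let $V$ be the number of vetoes. A trust period starts with $Z\ge2$. By \eqref{eq:gain}, its first batch is not vetoed and leaves $Z\ge1$. Each later ack that $S$ proposes in the period ends a whole batch of $S$, which is not the first batch of $S$. A veto means that one of these batches has negative gain, and hence loss above $1/2$.

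The cost of $S$ equals its total loss plus the value of $W$ at its last ack, and this value is at least $\opt-1$. The first batch of $S$ has loss exactly $1$. So its other batches have total loss at most $R$. It follows that $V\le2R$.

Next we count rounds. The intervals $(t_0,y]$ of different rounds are disjoint. By Lemma~\ref{lem:disjoint}, at most $12\eta$ rounds are inaccurate. Every round starts with $Z<2$, so $q\ge Z/24$. Consider a recovery period that starts with balance $Z_0$ and has $a$ accurate and $b$ inaccurate rounds before its last round. Lemma~\ref{lem:round} gives
\[
Z_0\,(25/24)^a\,2^{-b}<2,
\]
so $a=O(b+\log(2/Z_0))$. After a veto $Z_0\ge1$. The initial period has $Z_0=C$, and it is empty if $C=2$. Thus there are $O(V+\eta+\log(2/C))$ rounds. By Lemmas~\ref{lem:round} and~\ref{lem:disjoint}, the same bound holds for the number of batches in rounds.

Finally, $\alg$ is at most $\opt$ plus the total loss of its batches. The batches it shares with $S$, other than the first batch of $S$, lose at most $R$ in total. Every other batch loses at most $1$, and it lies in a round, is vetoed, or opens a trust period. Therefore
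\[
\alg\le\opt+R+1+O\big(V+\eta+\log(2/C)\big).
\]
If $C=2$ and $V=0$, then $\alg=S$. Otherwise the term $1$ is absorbed. Since $V\le2R$, the lemma follows.
\end{proof}

\subsection{The Randomized Algorithm}

We use the following result of Karlin, Kenyon and Randall~\cite{KKR}. There is a randomized online algorithm $\mathcal B$ for DTAP whose expected cost on every fixed instance is at most $c^*=e/(e-1)$ times the optimum.

\begin{proof}[Proof of Lemma~\ref{lem:rand}]
Let $S(t)$ be the cost of $S$ up to and including time $t$. An offline solution may attain $W(t)$, ack at $t$, and then copy $S$. So $\opt\le W(t)+1+S-S(t)$, that is,
\begin{equation}\label{eq:prefix}
S(t)\le W(t)+R+1 .
\end{equation}

\emph{The algorithm.} Divide time into phases $(t_{k-1},t_k]$ for $k=1,\dots,N$, with $t_0=0$ and $t_N=\infty$. A phase ends as soon as $S(t)+W(t)$ has grown by at least $1$ in it. The increments $s_k$ of $S(\cdot)$ and $w_k$ of $W$ in phase $k$ satisfy $s_k\le2$ and $w_k\le1$. They sum to $S$ and $\opt$ respectively.

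Let $\lambda=\eps/200\le10^{-3}$ and $\rho=c^*-80\lambda\in[3/2,2]$. For a constant $Y_0$ chosen below, put
\[
Y_k=Y_0+S(t_k)-\rho W(t_k),\qquad\Delta_k=Y_k-Y_{k-1}=s_k-\rho w_k\in[-2,2].
\]
Draw $\Lambda$ once, with $\Pr[\Lambda\ge y]=f(y):=\min\{1,e^{-\lambda y}\}$. In phase $k$, copy $S$ if $Y_{k-1}\le\Lambda$, and follow $\mathcal B$ otherwise. Send an ack at every switch. Each maximal run of phases with $\mathcal B$ uses a fresh copy of $\mathcal B$.

\emph{The expected cost.} When we copy $S$, our pending requests are also pending for $S$, so phase $k$ costs at most $s_k$. Given $\Lambda$, the runs of $\mathcal B$ are fixed intervals. By Proposition~\ref{prop:basic}, a run $(a,b]$ has expected cost at most $c^*\opt(I\sub{(a,b]})\le c^*(W(b)-W(a)+1)$. The last $1$ is not needed if $b=\infty$. So it suffices to charge $1+c^*\le3$ to each switch.

Put $f_k=f(Y_{k-1})$ and $T=\sum_k|f(Y_k)-f(Y_{k-1})|$. The expected number of switches is at most $T$, so
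\begin{equation}\label{eq:mix}
\Ex[\alg]\le\sum_k\big(f_ks_k+(1-f_k)c^*w_k\big)+3T .
\end{equation}
Since $f$ is monotone and $|\Delta_k|\le2$,
\begin{equation}\label{eq:riemann}
\sum_kf_k\Delta_k\le\int_{Y_0}^{Y_N}f(y)\,dy+2T .
\end{equation}

\emph{Robustness.} Let $H=\int_{Y_0}^\infty f$ and $Q=\sum_kf_kw_k$. We have
\[
|f(Y_k)-f(Y_{k-1})|\le\lambda e^{2\lambda}f_k|\Delta_k|\le2\lambda f_k(\Delta_k+4w_k).
\]
Summing and using \eqref{eq:riemann} gives $T\le2\lambda(H+2T+4Q)$, so $T\le4\lambda H+16\lambda Q$. By \eqref{eq:mix} and \eqref{eq:riemann},
\[
\Ex[\alg]-c^*\opt\le\sum_kf_k\Delta_k-80\lambda Q+3T\le H+5T-80\lambda Q\le2H .
\]

\emph{Consistency.} If no $Y_k$ is positive, then $\alg=S$. Otherwise let $K$ be the last index with $Y_K>0$, and let $B=Y_0+R+1$. From \eqref{eq:prefix} and $\rho\ge3/2$ we get $W(t_K)\le2B$ and $S(t_K)\le2B+R+1$. Phases after $K+1$ have $f(Y_{k-1})=f(Y_k)=1$. As $f$ is $\lambda$-Lipschitz and $|\Delta_k|\le s_k+2w_k$,
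\[
\sum_k(1-f_k)w_k\le2B+1,\qquad T\le\lambda(6B+R+5).
\]
Since $f=1$ on the negative axis, \eqref{eq:riemann} gives $\sum_k(f_k-1)\Delta_k\le\max\{Y_0,0\}+2T$. Hence by \eqref{eq:mix},
\begin{align*}
\Ex[\alg]-S&\le\sum_k(f_k-1)\Delta_k+80\lambda\sum_k(1-f_k)w_k+3T\\
&\le\max\{Y_0,0\}+\lambda\,(190Y_0+195R+295).
\end{align*}

For (a), take $Y_0=-2$. Then $2H=4+2/\lambda$ and $\Ex[\alg]\le S+\eps R$. For (b), take $Y_0=\frac1\lambda\ln\frac2{\lambda\gamma}$. Then $2H=\gamma$ and $\Ex[\alg]\le S+\eps R+2Y_0+1$.
\end{proof}

\subsection{Necessity of an Additive Term}

\begin{theorem}\label{thm:lb-rob}
Suppose an algorithm has expected cost at most $(1+\delta)\opt$ whenever $\eta=0$, and at most $r\cdot\opt$ on all inputs. Then $r\ge2-O(\sqrt\delta)$. If it is deterministic, then $r\ge1+\sqrt2-O(\delta)$.
\end{theorem}

\begin{proof}
We may assume that $\delta>0$ is small. For the first bound, apply \eqref{eq:markov} with a rational $y\in[\sqrt\delta,2\sqrt\delta]$.

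For the second, use $I_y$ with a rational $y\in(\delta,2\delta]$, and give the second request a large weight $M$. The algorithm has already served the first request when the second arrives. Let $z$ be the delay cost of the second request when it is served. If the instance stops there, then $r\ge(2+z)/(1+y)$. This suffices when $z\ge\sqrt2-1$.

Otherwise release a third request just after the second ack. The algorithm pays at least $3+z$. A single ack costs $1+y+z+o(1)$, where $o(1)$ vanishes as $M\to\infty$ and the third request approaches the ack. Since $(3+z)/(1+z)\ge1+\sqrt2$ for $z\le\sqrt2-1$, we again get $r\ge(1+\sqrt2)/(1+y)$.
\end{proof}

\section{Conclusion}

Under the error measure of Im et al., dynamic acknowledgement has no asymptotic trade-off between consistency and robustness. A single algorithm is optimal on correct predictions, loses only $O(\eta+1)$ on incorrect ones, and keeps the best classical competitive ratio.

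We have not determined the best coefficient of $\eta$. Without robustness it lies between $2$ and $9$. For randomized algorithms, Lemma~\ref{lem:rand} achieves any coefficient above $9$ together with optimal robustness. Our deterministic robust algorithm has a much larger constant, which we did not optimize.

\end{document}
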